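# Frequent hypercyclicity does not pass to the inverse on Hilbert space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Menet constructed an invertible frequently hypercyclic operator on $\ell^1$ whose inverse is not frequently hypercyclic. We construct such operators on Hilbert space and, more generally, on every separable complex Banach space with an unconditional Schauder decomposition. Our operators are also chaotic, topologically mixing and arbitrarily close to the identity. On complex Hilbert space they are trace-class perturbations of unitary operators.

## 1. Introduction

Let $T$ be a bounded operator on a separable Banach space $X$. A vector $x$ is *hypercyclic* if $\{T^nx:n\ge0\}$ is dense. It is *frequently hypercyclic* if $\{n\ge 0:T^nx\in O\}$ has positive lower density for every non-empty open set $O$. With upper density in place of lower density, it is called *$\mathcal U$-frequently hypercyclic*. The same terms apply to operators having such vectors.

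The operator is *chaotic* if it is hypercyclic and its periodic points are dense. It is *mixing* if, for any non-empty open sets $O,O'$, we have $T^nO\cap O'\neq\emptyset$ for all large $n$.

### Previous results

Bayart and Grivaux [BG] asked whether the inverse of an invertible frequently hypercyclic operator is frequently hypercyclic. Bayart and Ruzsa [BR] proved that the inverse is always $\mathcal U$-frequently hypercyclic. Menet showed that $\mathcal U$-frequent hypercyclicity does not pass to inverses on $\ell^p$, $1\le p<\infty$ [M2]. He then answered the question of Bayart and Grivaux negatively, **on $\ell^1$** [M3].

The construction in [M3] is tied to $\ell^1$, because infinitely many blocks are coupled to one coordinate with the same coefficient. Grivaux and López-Martínez [GL, Section 6] point out that these examples are not adjoint operators, and raise the inverse problem for adjoint operators. Reflexive spaces present an additional difficulty: on them, every frequently hypercyclic operator has an invariant probability measure with full support [GM], and this measure is also invariant for the inverse. There is a positive result for a class of composition operators on $L^p$ [DP]. To my knowledge, no counterexample was known on any reflexive space, and no chaotic counterexample was known on any space.

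### New results

An *unconditional Schauder decomposition* of $X$ is an infinite sequence of non-zero closed subspaces $Y_j$ such that every $x\in X$ is uniquely an unconditionally convergent sum $\sum y_j$ with $y_j\in Y_j$.

**Theorem A.** *Let $X$ be a separable complex Banach space with an unconditional Schauder decomposition, and let $\eta>0$. There is an invertible operator $T$ on $X$, with $\|T-I\|<\eta$, such that:*

1. *$T$ is frequently hypercyclic, chaotic and mixing.*
2. *If $x$ is hypercyclic for $T^{-1}$ or for $T$, then*
$$\underline{\operatorname{dens}}\,\{n\ge0:\|T^{-n}x\|\le M\}=0\qquad\text{for every }M>0.$$
*In particular, $T^{-1}$ is not frequently hypercyclic.*

*The same holds on every separable real Banach space having a complemented subspace that is real-isomorphic to such a complex space. On complex Hilbert space, $T$ can be chosen to be a unitary operator plus an operator of trace norm less than $\eta$.*

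The theorem covers the real and complex spaces $\ell^p$ and $L^p[0,1]$ for $1\le p<\infty$, as well as $c_0$ and $C[0,1]$. Indeed, it covers every separable space with a complemented copy of $c_0$ or of some $\ell^p$.

Some hypothesis on $X$ is necessary, since complex hereditarily indecomposable spaces carry no frequently hypercyclic operator [S]. Our hypothesis is exactly the one under which De la Rosa, Frerick, Grivaux and Peris [DFGP] proved that frequently hypercyclic operators exist.

Theorem A follows from a statement about a single matrix. Its positive properties hold in the $\ell^1$ norm and its negative property holds in the supremum norm, so both pass to intermediate spaces.

**Theorem B.** *Let $0<\varepsilon\le1/2$. There are a diagonal matrix $\Lambda$ and a complex matrix $K=(K_{ij})_{i,j\ge0}$ such that $T=\Lambda+K$ has the following properties.*

* **(a)** *$\sum_{i,j}|K_{ij}|\le\varepsilon$. The diagonal entries of $\Lambda$ are roots of unity within distance $\varepsilon$ of $1$. They include $1$, and each of them occurs infinitely often.*
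* **(b)** *Every finitely supported vector is periodic for $T$, and $T$ is mixing and frequently hypercyclic on $\ell^1$.*
* **(c)** *$T$ is invertible on $c_0$. If $x\in c_0$ and $\{n\ge0:\|T^{-n}x\|_\infty\le M\}$ has positive lower density for some $M$, then each coordinate of $T^nx$ is a bounded function of $n\in\mathbb Z$.*

### Method and credit

The matrix is block upper triangular. A small vector in a late block can switch on a copy of any orbit in the early blocks. The switching takes place in a short part of the block's period, and the copy then persists up to a quarter of the period. In the opposite time direction, any appreciable influence on the early blocks is followed by a long interval on which the orbit is large. Each block that exerts such an influence costs the backward orbit a fixed proportion of its visits to a ball.

Block triangular operators whose finitely supported vectors are periodic come from [M1] and [GMM]. The idea of building a frequently hypercyclic vector by successive periodic corrections comes from [GMM]. The transfer to general spaces through biorthogonal systems follows [DFGP]. The new ingredients are the blocks of Section 2 and the density decrement of Section 5. The proof of Theorem B is self-contained.

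## 2. A finite-dimensional lemma

**Lemma 1.** *Let $0<a\le1/20$. There is a constant $C=C(a)$ with the following property. For every odd $N\ge1$ there are an $N$-dimensional complex Hilbert space $F$, a one-parameter group $(V_t)_{t\in\mathbb R}$ of linear maps of $F$ with $V_1=I$, a vector $f\in F$ and a linear functional $g$ on $F$ such that, for all $h\in F$:*

* (i) *$\|V_tf\|_F\le C/N$ for $0\le t\le1/4$;*
* (ii) *$|g(V_tf)-1|\le C/N$ for $0\le t\le a$;*
* (iii) *$|g(V_th)|\le C\|h\|_F/N$ for $3a\le t\le1/4$;*
* (iv) *$\|V_th-h\|_F+|g(V_th-h)|\le CN^3|t|\,\|h\|_F$ for all $t$;*
* (v) *the eigenvalues of $V_t$ are the numbers $e^{2\pi ijt}$, $j\in\mathbb Z$, $|j|<N/2$.*

*Proof.* Let $F$ be the space of trigonometric polynomials on $\mathbb R/\mathbb Z$ of degree less than $N/2$. Put $J=[-1/3,-3a]$ and define
$$\|h\|_F^2=N^{-2}\int_0^1|h|^2+N^2\int_J|h|^2,\qquad V_th(s)=h(s-t),\qquad g(h)=\frac1a\int_{-a}^0h .$$
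Property (v) is clear.

The number $g(V_th)$ is the mean of $h$ over $[-a-t,-t]$. For $3a\le t\le1/4$ this interval lies in $J$. Hence $|g(V_th)|\le a^{-1/2}\|h\|_{L^2(J)}\le a^{-1/2}\|h\|_F/N$, which is (iii).

Fix a smooth $1$-periodic function $\phi$, depending only on $a$, that equals $1$ on $[-2a,0]$ and vanishes outside $(-3a,a)+\mathbb Z$. Let $f\in F$ be its Fourier partial sum of degree $(N-1)/2$. Smoothness gives $\sup|f-\phi|\le C'N^{-2}$, with $C'=C'(a)$.

For $0\le t\le a$ we have $[-a-t,-t]\subset[-2a,0]$, which gives (ii). For $0\le t\le1/4$ the function $\phi(\cdot-t)$ vanishes on $J$. Therefore
$$\|V_tf\|_F^2\le N^{-2}(\sup|\phi|+C')^2+N^2(C'N^{-2})^2,$$
which gives (i).

Finally, Parseval's identity gives
$$\|V_th-h\|_{L^2}\le\pi N|t|\,\|h\|_{L^2}\le\pi N^2|t|\,\|h\|_F.$$
Since $\|\cdot\|_F\le2N\|\cdot\|_{L^2}$ and $|g(\cdot)|\le a^{-1/2}\|\cdot\|_{L^2}$, (iv) follows. ∎

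## 3. Construction of the matrix

Fix $0<\varepsilon\le1/2$, and put
$$a_p=4^{-p-5}\quad(p\ge0),\qquad N_k=2k^{10}+1\quad(k\ge1).$$
The construction depends on integers $1\le\nu_0<\nu_1<\cdots$, which will be chosen in Lemma 2. Set
$$s_k=\#\{p\ge 0:\nu_p\le k\},\qquad D_0=1,\qquad D_k=4^{s_k+2}D_{k-1}.$$
Thus $p<s_k$ if and only if $k\ge\nu_p$. We have $s_k\le k$ and $s_k\to\infty$. Each $D_k$ is a power of $4$, $D_k\ge16^k$, and
$$16D_{k-1}\mid D_k,\qquad \frac{D_k}{D_{k-1}}\to\infty,\qquad 3a_{s_k-1}D_k\le \frac{D_{k-1}}4\ \text{ if }s_k\ge1. \tag{1}$$

### 3.1. The blocks

We define inductively finite-dimensional spaces $X_k=E_0\oplus\dots\oplus E_k$ and compatible operators $T,\Lambda$ on them, with
$$T^{D_k}=I\quad\text{on }X_k.$$
Each $E_k$ will have a distinguished basis. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ always refer to the union of these bases.

Start with $E_0=\mathbb C$ and $T=\Lambda=I$ on $E_0$. Whenever a space $X_p$ has been constructed, fix an auxiliary basis $(v_{p,i})_i$ of $X_p$ consisting of eigenvectors of $T$. This is possible because $T^{D_p}=I$ on $X_p$.

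Suppose $X_{k-1}$ has been constructed. For each $p<s_k$, apply Lemma 1 with $a=a_p$ and $N=N_k$. This gives a space $F_{k,p}$ and objects $V_t,f,g$, whose dependence on $(k,p)$ we suppress. Choose an orthonormal basis $(h_j)$ of $F_{k,p}$. Define new spaces
$$E_{k,p}=X_p\otimes F_{k,p},\qquad E_k=\bigoplus_{p<s_k}E_{k,p},$$
with $E_k=\{0\}$ if $s_k=0$. The distinguished basis of $E_{k,p}$ is $\mathcal B_{k,p}=\{v_{p,i}\otimes h_j\}_{i,j}$.

Define $U_k,\Lambda:E_k\to E_k$ and $G_k:E_k\to X_{k-1}$ by the following formulas on each $E_{k,p}$:
$$U_k(y\otimes h)=Ty\otimes V_{1/D_k}h,\qquad \Lambda(y\otimes h)=Ty\otimes h,\qquad G_k(y\otimes h)=g(h)y.$$
Then $U_k^{D_k}=I$, the operator $\Lambda$ is diagonal in the distinguished basis, and $G_k(E_{k,p})\subset X_p$. Extend $T$ to $X_k$ by
$$Tu=U_ku+G_kU_ku-TG_ku\qquad(u\in E_k).$$
Equivalently, $T(I+G_k)u=(I+G_k)U_ku$. Hence $T|_{X_k}$ is similar to $T|_{X_{k-1}}\oplus U_k$. In particular $T^{D_k}=I$ on $X_k$, which completes the induction. The same identity gives
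$$T^nu=U_k^nu+G_kU_k^nu-T^nG_ku\qquad(u\in E_k,\ n\in\mathbb Z). \tag{2}$$

Finally, put $K=T-\Lambda$, and for $k\ge\nu_p$ define
$$R_{k,p}:X_p\to E_{k,p},\qquad R_{k,p}y=-y\otimes f.$$

### 3.2. The estimates

**Lemma 2.** *The integers $\nu_p$ can be chosen so that all diagonal entries of $\Lambda$ are within $\varepsilon$ of $1$ and the following estimates hold. For $p\ge0$, $k\ge\nu_p$, $y\in X_p$ and $u\in E_{k,p}$,*
$$\|T^nR_{k,p}y\|_1\le k^{-4}\|y\|_1\qquad(0\le n\le a_pD_k), \tag{3}$$
$$\|T^nR_{k,p}y-T^ny\|_1\le k^{-4}\|y\|_1\qquad(3a_pD_k\le n\le D_k/4), \tag{4}$$
$$\sup_{j\in\mathbb Z}\|T^jG_kU_k^nu\|_1\le k^{-4}\|u\|_\infty\qquad(3a_pD_k\le n\le D_k/4). \tag{5}$$
*Moreover, for every $p\ge 0$,*
$$\sum_{k\ge\nu_p}\ \sum_{e\in\mathcal B_{k,p}}\|Ke\|_1\le\varepsilon\,2^{-p-1}4^{-D_p}. \tag{6}$$

*Proof.* Since $\nu_r>p$ for $r\ge p$, the objects $X_p$, $T|_{X_p}$ and $D_p$ depend on the sequence $(\nu_r)$ only through $\nu_0,\dots,\nu_{p-1}$. We may therefore choose $\nu_p$ after these objects and both bases of $X_p$ have been fixed. Below, $C_p$ denotes constants depending only on these data and on $a_p$. They do not depend on $k$ or on $\nu_p,\nu_{p+1},\dots$.

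Write $N=N_k$ and $t=n/D_k$. Periodicity on $X_p$ and the Cauchy–Schwarz inequality give
$$\sup_{n\in\mathbb Z}\|T^ny\|_1\le C_p\|y\|_1,\qquad \|y\otimes h\|_1\le C_p\sqrt N\,\|y\|_1\|h\|_F .$$
By (2),
$$T^nR_{k,p}y=-T^ny\otimes V_tf+\bigl(g(f)-g(V_tf)\bigr)T^ny .$$
For $0\le t\le1/4$, the first term has norm at most $C_pN^{-1/2}\|y\|_1$, by Lemma 1(i). By (i)–(iii), the scalar $g(f)-g(V_tf)$ is within $C_p/N$ of $0$ when $0\le t\le a_p$, and within $C_p/N$ of $1$ when $3a_p\le t\le1/4$. This proves (3) and (4) with $C_pN^{-1/2}$ in place of $k^{-4}$.

Next write $u=\sum_iv_{p,i}\otimes u_i$. Then $\|u_i\|_F\le\sqrt N\|u\|_\infty$, and
$$T^jG_kU_k^nu=\sum_ig(V_tu_i)\,T^{j+n}v_{p,i}.$$
Lemma 1(iii) gives (5), again with $C_pN^{-1/2}$ in place of $k^{-4}$. Since $N_k^{-1/2}\le k^{-5}$, all of (3)–(5) hold for $k\ge\nu_p$ once $\nu_p$ is large enough.

For (6), note that
$$K(y\otimes h)=Ty\otimes(V_{1/D_k}h-h)+g(V_{1/D_k}h-h)\,Ty .$$
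The basis $\mathcal B_{k,p}$ has $N_k\dim X_p$ elements, so Lemma 1(iv) gives
$$\sum_{e\in\mathcal B_{k,p}}\|Ke\|_1\le C_pN_k^5/D_k\le C_pN_k^5\,16^{-k}.$$
The right side is summable in $k$. Thus (6) holds once $\nu_p$ is large enough.

Finally, by Lemma 1(v), every eigenvalue of $T|_{X_k}$ is within $\pi N_k/D_k$ of an eigenvalue of $T|_{X_{k-1}}$. Also $X_k=X_0$ for $k<\nu_0$. Require in addition that $\pi\sum_{k\ge\nu_0}N_k16^{-k}\le\varepsilon$. Then all these eigenvalues, and hence all diagonal entries of $\Lambda$, are within $\varepsilon$ of $1$. ∎

Fix such a sequence $(\nu_p)$. Enumerating the distinguished basis identifies $\bigcup_kX_k$ with the space $c_{00}$ of finitely supported sequences.

Summing (6) over $p$ gives $\sum|K_{ij}|\le\varepsilon$. The diagonal entries of $\Lambda$ are the eigenvalues of the operators $T|_{X_p}$, and each eigenvalue of $T|_{X_p}$ occurs in $E_{k,p}$ for every $k\ge\nu_p$. This proves Theorem B(a).

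On both $\ell^1$ and $c_0$, the operator $\Lambda$ is an invertible isometry and $\|K\|\le1/2$. So $T$ is bounded and invertible on both spaces, with $\|T^{-1}\|\le2$. Every vector of $c_{00}$ is periodic.

Let $P_k$ and $Q_k$ be the coordinate projections onto $X_k$ and $E_k$, respectively.

**Lemma 3.** *For $k\ge1$, $x\in c_0$ and $0\le n\le D_k$,*
$$\|Q_kT^{-n}x-U_k^{-n}Q_kx\|_\infty\le\|x\|_\infty .$$

*Proof.* All operator norms in this proof refer to $\|\cdot\|_\infty$. Put $W=Q_kT-U_kQ_k$. This operator vanishes on $X_k$. On $E_{l,p}$ with $l>k$ it equals $Q_kK$, and it vanishes there if $p<k$, because $T(E_{l,p})\subset E_{l,p}+X_p$. Summing (6) over $p\ge k$ therefore gives $\|W\|\le4^{-D_k}$.

By (2), $U_k^{-1}=Q_kT^{-1}|_{E_k}$, so $\|U_k^{-1}\|\le2$. The telescoping sum
$$U_k^{-n}Q_k-Q_kT^{-n}=\sum_{j=0}^{n-1}U_k^{-j-1}\,W\,T^{-(n-j)}$$
has norm at most $n2^{n+1}4^{-D_k}\le4^{n-D_k}\le1$. ∎

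## 4. Forward orbits: proof of Theorem B(b)

Throughout this section the norm is that of $\ell^1$.

### 4.1. Mixing

Let $y,y'\in X_r$. For large $n$, choose $k$ with $D_{k-1}/4<n\le D_k/4$, and put $p=s_k-1$. As $n\to\infty$ we have $k\to\infty$, and eventually $p\ge r$. Set
$$z_n=R_{k,p}(T^{-n}y'-y).$$
The vectors $T^{-n}y'-y$ lie in $X_r$ and form a bounded set. Hence $z_n\to0$, by (3) at time $0$. By (1), $3a_pD_k\le n\le D_k/4$, so (4) gives $T^n(y+z_n)\to y'$. Since $c_{00}$ is dense, $T$ is mixing.

### 4.2. Periodic vectors that visit many targets

Choose a dense sequence $(y_j)_{j\ge1}$ in $\ell^1$ with $y_j\in X_j$, and put $\delta_j=a_{j+1}/D_j$.

**Lemma 4.** *For every $m\ge1$ there is $w_m\in c_{00}$ such that, for $1\le j\le m$, the periodic set*
$$\{n\in\mathbb Z:\|T^nw_m-y_j\|\le2^{-m}\}$$
*has density at least $\delta_j$.*

*Proof.* Take $k\ge\nu_{m+1}$ so large that $2k^{-4}\sum_{p=1}^m\|y_p\|\le2^{-m}$ and that $a_{j+1}D_k$ is a multiple of $D_j$ for all $j\le m$. Put
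$$w_m=\sum_{p=1}^m\bigl(R_{k,p+1}y_p-R_{k,p}y_p\bigr)\in X_k.$$
Let $1\le j\le m$ and $3a_{j+1}D_k\le n<a_jD_k$. At time $n$, estimate (3) applies to $R_{k,r}$ for $r\le j$, and estimate (4) applies for $j<r\le m+1$. The main terms of the $p$-th summand are therefore zero or cancel, unless $p=j$. Thus
$$\|T^nw_m-T^ny_j\|\le2^{-m}.$$
The interval of these $n$ has length $a_{j+1}D_k$, so it contains $\delta_jD_k$ multiples of $D_j$. For those $n$ we have $T^ny_j=y_j$. Since $T^{D_k}w_m=w_m$, the lemma follows. ∎

### 4.3. A frequently hypercyclic vector

Put $x^{(0)}=0$. Given $x^{(m-1)}\in c_{00}$, choose $p_m$ with $x^{(m-1)},w_m\in X_{p_m}$. Then choose $l_m\ge\nu_{p_m}$ so large that:

* $l_m^{-4}\|w_m-x^{(m-1)}\|\le2^{-m}$;
* $d_m:=a_{p_m}D_{l_m}$ is a multiple of $D_{p_m}$;
* $d_m\ge4d_{m-1}$, if $m\ge2$.

Define
$$x^{(m)}=x^{(m-1)}+R_{l_m,p_m}\bigl(w_m-x^{(m-1)}\bigr).$$
By (3), $\|T^n(x^{(m)}-x^{(m-1)})\|\le2^{-m}$ for $0\le n\le d_m$. Hence $x=\lim x^{(m)}$ exists, and
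$$\|T^nx-T^nx^{(m)}\|\le2^{-m}\qquad(0\le n\le d_{m+1}). \tag{7}$$

Fix $m$ and write $B=1/a_{p_m}$, so that $D_{l_m}=Bd_m$ and $B\ge4^5$. Call an integer $i\ge0$ *good* if its residue modulo $B$ lies in $[3,B/4)$. By (4) and $D_{l_m}$-periodicity,
$$\|T^nx^{(m)}-T^nw_m\|\le2^{-m}\qquad\text{if $i$ is good and } id_m\le n<(i+1)d_m. \tag{8}$$

For every integer $L\ge4$, at least $L/8$ of the integers in $[0,L)$ are good. Indeed, if $L\le B/4$, there are $L-3$ of them. Otherwise choose $r\ge1$ with $(r-1)B+B/4\le L<rB+B/4$. Then there are at least $r(B/4-3)\ge3rB/16$ of them, while $L<5rB/4$.

Now fix $j\ge1$. Given a large integer $H$, choose $m$ with $4d_m\le H<4d_{m+1}$. Then $m\to\infty$ as $H\to\infty$, so we may assume $m\ge j$. Put
$$L=\bigl\lfloor \min(H,d_{m+1})/d_m\bigr\rfloor .$$
We have $L\ge4$ and $H/8\le Ld_m\le\min(H,d_{m+1})$.

Since $T^{d_m}w_m=w_m$, Lemma 4 shows that each interval $[id_m,(i+1)d_m)$ contains at least $\delta_jd_m$ integers $n$ with $\|T^nw_m-y_j\|\le2^{-m}$. Summing over the good $i<L$ and using (7) and (8), we obtain
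$$\#\{0\le n<H:\|T^nx-y_j\|\le3\cdot2^{-m}\}\ \ge\ \frac L8\,\delta_jd_m\ \ge\ \frac{\delta_j}{64}H .$$
So the orbit of $x$ visits every neighbourhood of $y_j$ with lower density at least $\delta_j/64$. As $(y_j)$ is dense, $x$ is frequently hypercyclic. This proves Theorem B(b). ∎

## 5. Backward orbits: proof of Theorem B(c)

Let $x\in c_0$ satisfy the hypothesis of (c). After rescaling $x$, we may assume that $\|x\|_\infty\le1$ and that
$$A=\{n\ge0:\|T^{-n}x\|_\infty\le1\}$$
has lower density greater than some $c>0$. Fix $q$ with $a_q<c/100$, and consider the seminorm
$$\rho(z)=\|(I-P_q)z\|_\infty .$$
It vanishes on $X_q$ and satisfies $\rho(P_kz)\le\rho(z)\le\|z\|_\infty$.

Write $x_k=P_kx$ and $u_k=Q_kx$. For $n\in\mathbb Z$ and $k\ge1$ put
$$\Delta_k(n)=G_kU_k^{-n}u_k-T^{-n}G_ku_k\in X_{k-1}.$$
By (2),
$$T^{-n}x_k=T^{-n}x_{k-1}+\Delta_k(n)+U_k^{-n}u_k. \tag{9}$$
Since $x_l\to x$ in $c_0$, it follows that, for each fixed $n$,
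$$P_kT^{-n}x=T^{-n}x_k+\sum_{l>k}P_k\Delta_l(n). \tag{10}$$

We shall show that
$$\sup_{n\in\mathbb Z}\|\Delta_k(n)\|_1\le4k^{-3}\quad\text{for all but finitely many }k. \tag{11}$$
This suffices. The sequences $n\mapsto T^{-n}x_k$ and $n\mapsto\Delta_l(n)$ are periodic, hence bounded. So (10) and (11) show that $(P_kT^{-n}x)_{n\in\mathbb Z}$ is bounded for every $k$.

The proof of (11) uses the following form of (5). Suppose that $m,n\in\mathbb Z$ and $\|U_k^{-m}u_k\|_\infty\le2$. Then
$$\sup_{j\in\mathbb Z}\rho(T^jG_kU_k^{-n}u_k)\le2k^{-3}\qquad\text{if }\ 3a_qD_k\le m-n\le D_k/4, \tag{12}$$
$$\sup_{j\in\mathbb Z}\|T^jG_kU_k^{-n}u_k\|_1\le2k^{-3}\qquad\text{if }\ D_k/8\le m-n\le D_k/4. \tag{13}$$
To see this, write $U_k^{-n}u_k=U_k^{m-n}(U_k^{-m}u_k)$ and split $U_k^{-m}u_k$ into its components in the spaces $E_{k,p}$. There are at most $k$ components, each of supremum norm at most $2$. In (13), estimate (5) applies to all of them, since $3a_p\le1/8$. In (12), it applies to those with $p>q$. The components with $p\le q$ contribute vectors in $X_q$, on which $\rho$ vanishes.

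From now on $k$ is sufficiently large. In particular, $k>q$ and $a_qD_k$ is an integer.

**Step 1: passing to periodic sets.** The set $A\cap[0,D_k/4]$ has at least $cD_k/4$ elements. By (1) and the choice of $q$, we have $D_{k-1}+3a_qD_k<cD_k/4$. Hence there is $m\in A$ with
$$D_{k-1}+3a_qD_k\le m\le D_k/4 .$$
Lemma 3 gives $\|U_k^{-m}u_k\|_\infty\le2$. So (12) applies to every $n\in[0,D_{k-1}]$, including $n=0$. We obtain
$$\sup_{j\in\mathbb Z}\rho(T^jG_ku_k)\le2k^{-3},\qquad \rho(\Delta_k(n))\le4k^{-3}\quad(0\le n\le D_{k-1}). \tag{14}$$

Put $r_k=4\sum_{l>k}l^{-3}$, and define
$$\Omega_k=\{n\in\mathbb Z:\rho(T^{-n}x_k)\le1+r_k\}.$$
This set is $D_k$-periodic. Let $\beta_k$ be its density. By (10), and by (14) applied to each $l>k$, the set $\Omega_k$ contains $A\cap[0,D_k)$. Therefore
$$\beta_k\ge c\qquad\text{for all large }k. \tag{15}$$

Since $k>q$ and $r_k\le1$, taking the $E_k$-component in (9) gives
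$$\|U_k^{-m}u_k\|_\infty\le2\qquad(m\in\Omega_k). \tag{16}$$

**Step 2: comparing $\Omega_k$ with $\Omega_{k-1}$.** Consider the $D_k$-periodic set
$$Z_k=\bigl\{n\in\Omega_k:\ \Omega_k\cap[n+3a_qD_k,\ n+D_k/4]=\emptyset\bigr\}.$$
Within any block of $D_k/4$ consecutive integers, two elements of $Z_k$ differ by less than $3a_qD_k$. Such a block therefore contains at most $3a_qD_k$ elements of $Z_k$, and so
$$\operatorname{dens}Z_k\le12a_q . \tag{17}$$

Let $n\in\Omega_k\setminus Z_k$. By (16) and (12), $\rho(G_kU_k^{-n}u_k)\le2k^{-3}$. Together with the first estimate in (14), this gives $\rho(\Delta_k(n))\le4k^{-3}$. Applying $P_{k-1}$ to (9), we find
$$\rho(T^{-n}x_{k-1})\le1+r_k+4k^{-3}=1+r_{k-1}.$$
Thus
$$\Omega_k\setminus Z_k\subset\Omega_{k-1}. \tag{18}$$

**Step 3: the density decrement.** Say that $k$ *has a gap* if some block of $D_k/8$ consecutive integers is disjoint from $\Omega_k$.

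If $k$ has no gap, then $Z_k=\emptyset$, because $3a_q\le1/8$. By (18), $\beta_k\le\beta_{k-1}$.

Suppose that $k$ has a gap. Consider $D_k$ consecutive integers of which the first $D_k/8$ avoid $\Omega_k$. The remaining $7D_k/8$ integers form an interval whose length is a multiple of $D_{k-1}$, by (1). That interval contains exactly $\frac78D_k\beta_{k-1}$ elements of $\Omega_{k-1}$. By (18), (17) and (15),
$$\beta_k\le\frac78\beta_{k-1}+12a_q\le\beta_{k-1}-\frac c8+\frac{12c}{100}=\beta_{k-1}-\frac c{200}.$$

So $(\beta_k)$ is eventually non-increasing, and it drops by at least $c/200$ at every large $k$ that has a gap. Since $0\le\beta_k\le1$, only finitely many $k$ have a gap.

**Step 4: conclusion.** Let $k$ be large, so that it has no gap. For every $n\in\mathbb Z$ there is then $m\in\Omega_k$ with $D_k/8\le m-n\le D_k/4$. By (16) and (13),
$$\|T^jG_kU_k^{-n}u_k\|_1\le2k^{-3}\qquad\text{for all }j,n\in\mathbb Z.$$
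This bounds both terms in the definition of $\Delta_k(n)$ and proves (11). The proof of Theorem B is complete. ∎

## 6. Proof of Theorem A

Let $T=\Lambda+K$ be given by Theorem B, with $\varepsilon$ small. Note that $K$ maps $c_0$ into $\ell^1$ with norm at most $\varepsilon$.

### 6.1. Transfer

Suppose we have bounded linear maps
$$\iota:\ell^1\to X,\qquad \jmath:X\to c_0,\qquad \Lambda_X:X\to X$$
with the following properties (for real $X$, the maps are real-linear):

* $\iota$ has dense range, and $\jmath\iota$ is the inclusion of $\ell^1$ in $c_0$;
* $\Lambda_X\iota=\iota\Lambda$;
* $\|\iota\|\,\|\jmath\|\le C_X$ and $\|\Lambda_X-I\|\le C_X\varepsilon$, where $C_X$ does not depend on $\varepsilon$.

Define $T_X=\Lambda_X+\iota K\jmath$. Then $\|T_X-I\|\le2C_X\varepsilon$. For small $\varepsilon$ this is less than $\min(\eta,1)$, so $T_X$ is invertible.

We have $T_X\iota=\iota T$. The map $\iota$ sends periodic points to periodic points, and the preimage under $\iota$ of a non-empty open set is non-empty and open. Hence $T_X$ is frequently hypercyclic, mixing and chaotic, by Theorem B(b).

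The identity $\jmath T_X=T\jmath$ holds on the range of $\iota$, hence on all of $X$. So $\jmath T_X^n=T^n\jmath$ for all $n\in\mathbb Z$. Suppose that $\{n\ge0:\|T_X^{-n}x\|\le M\}$ has positive lower density. Theorem B(c), applied to $\jmath x$, shows that the non-zero continuous linear map $z\mapsto(\jmath z)_0$ is bounded on $\{T_X^nx:n\in\mathbb Z\}$. This set is therefore not dense, so $x$ is hypercyclic for neither $T_X$ nor $T_X^{-1}$.

Thus $T_X$ has both properties of Theorem A. It remains to construct the three maps.

### 6.2. Classical sequence spaces

For complex $\ell^p$ ($1\le p<\infty$) or $c_0$, take the two inclusions and $\Lambda_X=\Lambda$. The same matrix $T$ therefore works on all these spaces. On $\ell^2$, the operator $\Lambda$ is unitary and $K$ has trace norm at most $\sum|K_{ij}|\le\varepsilon$.

### 6.3. General complex spaces

We use the theorem of Ovsepian and Pełczyński [OP]: *there is an absolute constant $C_0$ such that every separable infinite-dimensional real or complex Banach space has a biorthogonal system $(b_i,b_i^*)$ with $\|b_i\|=1$, $\|b_i^*\|\le C_0$ and $\operatorname{span}\{b_i\}$ dense.*

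Let $(Y_j)$ be an unconditional decomposition of $X$. There is a constant $C$ such that
$$\Bigl\|\sum\alpha_jy_j\Bigr\|\le C\sup_j|\alpha_j|\,\Bigl\|\sum y_j\Bigr\|$$
for all bounded scalar sequences $(\alpha_j)$ and all convergent sums with $y_j\in Y_j$.

Let $\Sigma$ be the countable set of diagonal values of $\Lambda$. For $\lambda\in\Sigma$, let $I_\lambda$ be the infinite set of coordinates at which $\Lambda$ has the value $\lambda$. Partition the summands $Y_j$ into infinite families indexed by $\Sigma$, and let $X^\lambda$ be the closed span of the family indexed by $\lambda$. Let $\Lambda_X$ be multiplication by $\lambda$ on each $X^\lambda$. Then $\|\Lambda_X-I\|\le C\varepsilon$.

In each $X^\lambda$ choose a system $(b_i,b_i^*)_{i\in I_\lambda}$ as in [OP]. Extend $b_i^*$ to $X$ by composing it with the natural projection onto $X^\lambda$. Together these systems form a biorthogonal system in $X$ with dense span and $\|b_i^*\|\le CC_0$. Put
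$$\iota\bigl((\alpha_i)_i\bigr)=\sum_i\alpha_ib_i,\qquad \jmath x=\bigl(b_i^*(x)\bigr)_i .$$
Then $\|\iota\|\le1$ and $\|\jmath\|\le CC_0$. The map $\jmath$ takes values in $c_0$, because it does so on the dense span of the $b_i$. All requirements of Section 6.1 hold.

### 6.4. Real spaces

Write $X=W\oplus X'$, where, after an equivalent renorming, $X'$ is a complex space as in Section 6.3. Carry out that construction in $X'$, with one change: replace the summand $X^1$ by the real space $W\oplus X^1$, on which $\Lambda_X$ acts as the identity.

In this real space choose a system as in [OP], indexed by $I_1\times\{1,2\}$. For $i\in I_1$ and $\alpha\in\mathbb C$, put
$$\iota(\alpha e_i)=(\operatorname{Re}\alpha)\,b_{i,1}+(\operatorname{Im}\alpha)\,b_{i,2},\qquad (\jmath x)_i=b_{i,1}^*(x)+\sqrt{-1}\;b_{i,2}^*(x),$$
where $(e_i)$ is the canonical basis of $\ell^1$. The other coordinates are treated as before, with their functionals vanishing on $W$. The resulting real-linear maps satisfy the requirements of Section 6.1. This completes the proof of Theorem A. ∎

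## 7. Consequences

Operators that are $\mathcal U$-frequently but not frequently hypercyclic were known on $c_0$ [BR] and on $\ell^p$ [GMM]. Frequently hypercyclic operators without an ergodic measure of full support were known on $c_0$ [GM] and on $\ell^p$ [GMM]. Both phenomena occur, with invertible operators, on every space covered by Theorem A.

**Corollary.** *Let $X$ and $T$ be as in Theorem A, with $\eta<1$.*

1. *$T^{-1}$ is chaotic, mixing and $\mathcal U$-frequently hypercyclic, but not frequently hypercyclic.*
2. *Every $T$-invariant Borel probability measure gives measure zero to the set of hypercyclic vectors of $T$. In particular, $T$ has no ergodic invariant probability measure with full support.*
3. *There is a bounded operator $S$ on $X$ such that the semigroup $(e^{tS})_{t\ge0}$ is frequently hypercyclic and $(e^{-tS})_{t\ge0}$ is not. Here lower density is taken with respect to Lebesgue measure.*

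*Proof.* (1) Chaos and mixing pass to inverses. The inverse of an invertible frequently hypercyclic operator is $\mathcal U$-frequently hypercyclic by [BR].

(2) An invariant measure for $T$ is also invariant for $T^{-1}$. By Birkhoff's ergodic theorem, almost every point of a given ball returns to that ball under $T^{-1}$ with positive density. By Theorem A(2), such a point is not hypercyclic for $T$. Countably many balls cover $X$, which proves the first assertion. An ergodic measure with full support would make almost every vector hypercyclic, again by Birkhoff's theorem.

(3) Let $S=\log T$, defined by the power series in $T-I$. Given a non-empty open set $O$, there are a non-empty open set $O'$ and $\delta\in(0,1)$ such that $e^{tS}O'\subset O$ for $0\le t\le\delta$. So every frequently hypercyclic vector for $T$ is frequently hypercyclic for $(e^{tS})_{t\ge0}$.

Suppose that $x$ is frequently hypercyclic for $(e^{-tS})_{t\ge0}$. Taking integer parts of the times at which $\|e^{-tS}x\|<1$, we see that $\{n\ge0:\|T^{-n}x\|\le e^{\|S\|}\}$ has positive lower density. By [CMP], a vector with dense orbit under a $C_0$-semigroup $(T_t)_{t\ge0}$ is hypercyclic for every $T_t$ with $t>0$. Hence $x$ is hypercyclic for $T^{-1}$, contradicting Theorem A(2). ∎
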